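\documentclass[envcountsect,envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\spnewtheorem{quest}[theorem]{Question}{\bf}{\it}
\newcommand{\Cov}{\textsc{Cover}}
\newcommand{\PCov}{\textsc{PlanarCover}}

\begin{document}
\title{When Planarity Makes Graph Covering Easy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study the problem of deciding whether a given planar graph covers a fixed
graph $H$ (maps onto $H$ by a locally bijective homomorphism). In 2009,
Kratochv\'{\i}l asked whether this problem is NP-complete whenever the
unrestricted one is, except in the trivial case that $H$ has no planar cover.
The cases settled so far supported a positive answer. We show that the answer
is negative unless $\mathrm{P}=\mathrm{NP}$, even for $3$-connected cubic planar
graphs $H$. We also show that every proper minor-closed class of inputs makes
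some NP-complete covering problem with a planar target solvable in linear time.
Both proofs use arguments like those that exclude planar covers and emulators, and apply
them to the part of the input on which the projection is ambiguous.
\end{abstract}

\section{Introduction}

A graph $G$ {\em covers} a graph $H$ if the vertices of $G$ can be labelled by
those of $H$ so that a vertex labelled $v$ sees each neighbor of $v$ exactly
once, and sees nothing else. See Definition~\ref{def:cover}. For a fixed
{\em target} $H$, the problem $\Cov(H)$ asks whether an input graph covers $H$.
The problem $\PCov(H)$ is its restriction to planar inputs.

Two lines of research meet here. One is the complexity of $\Cov(H)$, studied
since the work of Abello, Fellows and Stillwell~\cite{AFS}; see \cite{BFJKS} for
a recent account. The other asks which graphs have a finite planar cover at all.
Negami~\cite{Neg} conjectured that, among connected graphs, these are exactly
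the projective-planar ones. If $H$ has no planar cover, then $\PCov(H)$ is
trivial, however hard $\Cov(H)$ may be. It is natural to suspect that planarity
can help in no other way.

\begin{quest}[Kratochv\'{\i}l, 2009; see \cite{BJKTV}]\label{q:krat}
Is $\PCov(H)$ NP-complete precisely for those graphs $H$ which have a planar
cover and for which $\Cov(H)$ is NP-complete?
\end{quest}

B\'{\i}lka, Jir\'asek, Klav\'{\i}k, Tancer and Volec~\cite{BJKTV} confirmed this
for $K_6$ and for all graphs on at most five vertices other than the wheel
$W_4$. To our knowledge, the general question has remained open. We answer it in
the negative, assuming $\mathrm{P}\ne\mathrm{NP}$.

\medskip
Our methods are related to the study of planar emulators by Chimani, Derka,
Hlin\v{e}n\'y and Klus\'a\v{c}ek~\cite{CDHK}. That paper excludes planar graphs
lying over a given graph by passing to minors and using Euler's formula or
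discharging, following Fellows and Huneke. It constructs such graphs by patching
blocks onto a polyhedron, so that vertices only partly satisfied in one block
are completed by another.

We apply the first technique in a new place. Our targets are planar, so they
certainly have planar covers. But a hard instance needs regions that can be
labelled in more than one way, and such a region lies over the target in two
ways at once. We choose the target so that no region of this kind is planar. The
second technique has a loose parallel in the shape of our cubic
targets.

Section~\ref{sec:main} recalls the known results and states ours.
Section~\ref{sec:sp} gives a short first counterexample.
Section~\ref{sec:constr} constructs the cubic targets, and
Section~\ref{sec:search} analyses a simple algorithm for them.

\section{On Covers and Planar Inputs}\label{sec:main}

Graphs are finite, simple and nonempty, and targets are connected.

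\begin{definition}\label{def:cover}
A homomorphism $\varphi:G\to H$ is a {\em covering projection} if, for every
$x\in V(G)$, it maps the neighbors of $x$ bijectively onto the neighbors of
$\varphi(x)$. It is {\em locally injective} if these maps are injective.
\end{definition}

A walk is {\em reduced} if it never returns immediately along the edge it has
just used. For a closed walk we also require this at the starting vertex.
Locally injective homomorphisms send reduced walks to reduced walks. The two
results most relevant to Question~\ref{q:krat} are the following.

\begin{theorem}[Kratochv\'{\i}l, Proskurowski, Telle \cite{KPT};
Fiala \cite{Fia}]\label{thm:regular}
$\Cov(H)$ is NP-complete for every $k$-regular graph $H$ with $k\ge3$.
\end{theorem}

\begin{theorem}[B\'{\i}lka et al.\ \cite{BJKTV}]
$\PCov(H)$ is NP-complete if $H$ is $K_4$, $K_5$, $K_6$, $K_4$ with a pendant
edge, or $K_5$ minus an edge.
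\end{theorem}

Algorithms are known for {\em regular} covers, those arising from a group
action, when the covering graph is planar~\cite{FKKN}. That is a different
problem from ours. Our first result is not specific to the plane.

\begin{theorem}\label{thm:sp}
For every proper minor-closed class $\mathcal C$ there is a connected graph $H$
of treewidth $2$ such that $\Cov(H)$ is NP-complete, but is solvable in linear
time for inputs from $\mathcal C$.
\end{theorem}

The targets of Theorem~\ref{thm:sp} use vertex degrees to tell their parts
apart. One might therefore hope to rescue Question~\ref{q:krat} for regular
targets, where degrees carry no information. Our main result rules this out.

\begin{theorem}\label{thm:main}
There are infinitely many $3$-connected cubic planar graphs $H$ for which
$\PCov(H)$ is solvable in linear time. Moreover, every planar graph has at most
one covering projection onto such an $H$.
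\end{theorem}

For these targets, $\Cov(H)$ is NP-complete by Theorem~\ref{thm:regular}. They
have infinitely many connected planar covers, for instance rings of copies of
$H-e$. If $\mathrm{P}=\mathrm{NP}$, on the other hand, every problem in NP with
both positive and negative instances is NP-complete. Hence:

\begin{corollary}
The answer to Question~\ref{q:krat} is positive if and only if
$\mathrm{P}=\mathrm{NP}$.
\end{corollary}

\section{Ambiguous Parts Are Covers, Too}\label{sec:sp}

This section proves Theorem~\ref{thm:sp}. Let $\mathcal C$ exclude $K_r$ as a
minor. By Mader's theorem~\cite{Mad}, there is $m\ge4$ such that every graph of
minimum degree at least $m$ has a $K_r$ minor. So no bipartite $m$-regular graph
is a minor of a member of $\mathcal C$. For planar graphs, $m=4$ already has
this last property, by Euler's formula.

\subsubsection*{The target.}
Let $X$ be the tree with edges $a_0b_0$, $a_0a_i$ and $b_0b_i$ for
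$1\le i\le m$. Put $k=2m+2$ and identify $V(X)$ with $\mathbb Z_k$. Number the
edges of $X$ by $t=1,\dots,k-1$, and let $\tau_t$ be the transposition of the
ends of edge $t$. These transpositions generate the symmetric group $S_k$.

A {\em system} is a finite set $\Omega$ with permutations
$\pi_1,\dots,\pi_{k-1}$ and a partition into {\em blocks} of size $k$. We encode
it by a graph $\Gamma(\Omega)$, in the standard way (cf.~\cite{KPT2}):
\begin{itemize}
\item Start with the vertex set $\Omega$. For each block, add a vertex adjacent
to its elements.
\item For all $x\in\Omega$ and all $t$, add a path $x,u,v,\pi_t(x)$ with new
vertices $u,v$. Attach leaves so that $u$ has degree $2k+2t$ and $v$ has degree
$2k+2t+1$.
\end{itemize}
Let $H=\Gamma(\mathbb Z_k)$, with $\pi_t=\tau_t$ and a single block. This graph
arises from $X$ plus a universal vertex by replacing edges with pairs of
parallel paths and attaching triangles and leaves. So it has treewidth~$2$.

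Call a map $\chi:\Omega\to\mathbb Z_k$ a {\em coloring} if
$\chi(\pi_t(x))=\tau_t(\chi(x))$ for all $x,t$. The role of each vertex of $H$
is determined by its degree, and covering projections preserve degrees.
Therefore every cover of $H$ has the form $\Gamma(\Omega)$, and this form can be
recognized in linear time. Furthermore, $\Gamma(\Omega)$ covers $H$ if and only
if $\Omega$ has a coloring that is bijective on every block.

\begin{lemma}
$\Cov(H)$ is NP-complete.
\end{lemma}

\begin{proof}
We reduce from $k$-edge-colorability of $k$-regular graphs, which is NP-complete
for every $k\ge3$~\cite{LG}. The reduction uses a cover admitting every choice
of color, like the multicovers of~\cite{KPT}.

Given a $k$-regular graph $F$, let $\Omega=E(F)\times S_k$ and
$\pi_t(e,\sigma)=(e,\tau_t\sigma)$. The colorings are exactly the maps
$\chi(e,\sigma)=\sigma(i_e)$, for arbitrary values $i_e\in\mathbb Z_k$.

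Let $\rho$ be the shift $i\mapsto i+1$. There are $(k-1)!\ge k+1$ cosets
$\langle\rho\rangle\sigma$. So we can greedily assign a coset $C_w$ to each
vertex $w$ of $F$, with different cosets at adjacent vertices. The blocks are of
two kinds.
\begin{itemize}
\item For each edge $e=ww'$ and each coset $C\notin\{C_w,C_{w'}\}$, take
$\{e\}\times C$. Every coloring is bijective on this block.
\item For each vertex $w$ and each $\sigma\in C_w$, take
$\{(e,\sigma):e\ni w\}$. A coloring is bijective on this block if and only if
the values $i_e$ at $w$ are distinct.
\end{itemize}
These blocks partition $\Omega$. Hence $\Gamma(\Omega)$ covers $H$ if and only
if $F$ is $k$-edge-colorable.
\qed\end{proof}

\begin{lemma}\label{lem:orbit}
If $\Gamma(\Omega)\in\mathcal C$, then each orbit of the group generated by
$\pi_1,\dots,\pi_{k-1}$ has at most one coloring.
\end{lemma}

\begin{proof}
A coloring of an orbit is determined by any one of its values. So two distinct
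colorings $\chi,\chi'$ of an orbit differ everywhere. Since $S_k$ is transitive
on ordered pairs of distinct elements, $(\chi,\chi')$ attains every such pair.
Let $Z_{ij}$ be the set of elements at which it equals $(a_i,b_j)$.

For $i,j\ge1$, the permutation belonging to the edge $a_0a_i$ maps $Z_{ij}$
bijectively onto $Z_{0j}$. The one belonging to $b_0b_j$ maps $Z_{ij}$
bijectively onto $Z_{i0}$. Thus $\Gamma(\Omega)$ contains paths, one through
each element of $Z_{ij}$, which match $Z_{0j}$ with $Z_{i0}$. Over all
$i,j\ge1$, these paths form a subdivision of a cover of $K_{m,m}$. That cover is
bipartite and $m$-regular, contrary to the choice of $m$.
\qed\end{proof}

For an input from $\mathcal C$, we therefore try the $k$ possible colors at one
element of each orbit. At most one of them extends to the orbit. It remains to
check the blocks. This takes linear time and proves Theorem~\ref{thm:sp}.

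\section{Constructing the Cubic Targets}\label{sec:constr}

Our cubic targets are fullerenes: plane cubic graphs with twelve pentagons and
all other faces hexagons. We obtain them by slightly deforming Goldberg's
icosahedral fullerenes~\cite{Gol}, using the description of triangulations by
Eisenstein integers due to Thurston~\cite{Thu}.

\subsubsection*{A lopsided icosahedron.}
Let $\omega=e^{2\pi i/3}$. Then $\mathbb Z[\omega]$ is the vertex set of the
unit triangular lattice. Let $I$ be the icosahedron. A labelling
$\delta:E(I)\to\mathbb Z[\omega]$ is {\em balanced} if
$$\delta_{e_1}+\omega\,\delta_{e_2}+\omega^2\delta_{e_3}=0$$
whenever $e_1,e_2,e_3$ bound a face in counterclockwise order.

\begin{lemma}\label{lem:delta}
There is a balanced labelling for which the $60$ numbers
$\delta_e,\overline{\delta_e}$ are pairwise more than $20$ apart.
\end{lemma}

\begin{proof}
Take an edge $uv$. Let $uv,f_1,\dots,f_4$ and $uv,g_1,\dots,g_4$ be the edges at
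$u$ and at $v$, in counterclockwise order. Give $f_j$ and $g_j$ the label
$(-\omega)^{j-1}$, give $uv$ the label $\omega-\omega^2$, and give all other
edges the label $0$. Substitution shows that this labelling is balanced.

Given edges $e\ne e'$, let $u$ be an end of $e$ not on $e'$, and let $v$ be a
neighbor of $u$ lying on neither edge. Then $\delta_e\ne0=\delta_{e'}$. So none
of the linear forms $\delta_e$ and $\delta_e-\delta_{e'}$ vanishes on all
balanced labellings. As there are finitely many of these forms, some balanced
$\delta$ has distinct nonzero labels.

Multiply $\delta$ by a nonzero $\lambda\in\mathbb Z[\omega]$ such that
$\lambda/\overline\lambda$ differs from all the numbers
$\overline{\delta_{e'}}/\delta_e$. The $60$ numbers are now distinct. Finally,
multiply by a large integer.
\qed\end{proof}

Fix such a $\delta$, let $D=\max|\delta_e|$, and let $N$ be any even integer
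sufficiently large in terms of $D$. For each face of $I$, the numbers
$$N+\delta_{e_1},\qquad \omega(N+\delta_{e_2}),\qquad \omega^2(N+\delta_{e_3})$$
sum to zero. They are the side vectors of a nearly equilateral triangle with
corners in $\mathbb Z[\omega]$. Glue these twenty triangles as in $I$. Each
gluing map is a rotation by a multiple of $60^\circ$ followed by a lattice
translation, so it preserves the lattice.

The result is a sphere $S$ with a triangulation $T$ by unit triangles. It is
flat except at the twelve vertices of $I$, which we call {\em poles}. The total
angle at a pole is a multiple of $60^\circ$ close to $300^\circ$, so it equals
$300^\circ$. Thus the poles have degree $5$ in $T$, and all other vertices have
degree $6$.

Let $H$ be the dual of $T$. As $T$ is a simple triangulation, $H$ is a
$3$-connected cubic plane graph. We identify the faces of $H$ with the vertices
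of $T$, and place the vertices of $H$ at the centers of the unit triangles.
Distances are measured in $S$. Every edge of $H$ has length $1/\sqrt3$, and this
is also the distance from the center of a face to its vertices. Every path with
two edges lies on exactly one face of $H$.

\begin{lemma}\label{lem:short}
A reduced closed walk of length at most $10$ in $H$ bounds a face, or bounds the
union of two adjacent faces, or runs twice around a pentagon. In particular, if
its length is at most $8$, then it bounds a face.
\end{lemma}

\begin{proof}
A cycle of length $\ell\le10$ bounds a disc containing $j\le1$ pentagons.
Suppose that $i$ of its vertices have their third edge inside the disc. Euler's
formula gives $\ell=6-j+2i$, so $i\le2$. If $i=0$, the disc is a face.
Otherwise, as $H$ has no edge cut of size at most $2$, we have $i=2$ and the two
inner edges coincide in a chord.

In particular, $H$ has girth $5$. A walk that repeats a vertex splits into two
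closed walks, each containing a cycle. Both must then be pentagons. Distinct
pentagons are disjoint, so the walk runs twice around one of them.
\qed\end{proof}

\subsubsection*{Corridors.}
For each edge $e=pq$ of $I$, lay out its two triangles in the plane with $p=0$
and $q=N+\delta_e$. By Lemma~\ref{lem:delta}, $|\mathrm{Im}\,\delta_e|>10$. So
we can write $\delta_e=\alpha+\beta\zeta$ with $\zeta=e^{\pm i\pi/3}$ and
integers $\alpha$ and $\beta>10$.

The {\em corridor} of $e$ is the path in $T$ from $p$ to $q$ that takes $N/2$
steps in direction $1$, then $\beta$ steps in direction $\zeta$, and then
$N/2+\alpha$ steps in direction $1$. It has two {\em bends}, both far from the
poles. We traverse corridors in either direction. Distinct corridors meet only
at poles, and the five corridors at a pole leave it as straight rays along its
five edges. An edge of $H$ dual to an edge of a corridor is a {\em gate}.

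\begin{lemma}\label{lem:gates}
Two gates sharing a vertex lie on a common pentagon. Two disjoint gates joined
by an edge either lie on a common pentagon, or are the two gates at a bend.
\end{lemma}

\begin{proof}
The only triangles of $T$ with all three vertices on corridors are those at the
poles. This gives the first claim.

In the second claim, the dual edges are sides of a rhombus formed by two
triangles. If they meet, they do so at an angle of $120^\circ$, hence at a bend
or a pole. If they are opposite sides, then both triangles contain the same
pole. One of the two sides then joins two neighbors of that pole, and so is not
on a corridor.
\qed\end{proof}

The next lemma says that a corridor can be recognized from its shape.

\begin{lemma}\label{lem:corr}
Let $\gamma$ be a corridor traversed from $p$ to $q$, possibly without its last
step. Let $\gamma'$ be a walk in $T$ of the same length which starts at a pole
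and has all inner vertices of degree $6$. Suppose that $\gamma'$ has the same
sequence of turns as $\gamma$, or the mirror image of that sequence, and ends
within distance $12$ of a pole $q'$. Then either $\gamma'=\gamma$, or $\gamma'$
starts at $q$ and $q'=p$.
\end{lemma}

\begin{proof}
Put $e=pq$. The first edge of $\gamma'$ belongs to the corridor of some edge
$e'$ of $I$. Lay out the two triangles at $e'$ with $\gamma'$ starting at $0$ in
direction $1$, and with the other end of $e'$ at $N+\delta_{e'}$. This is
possible from either end of $e'$, since a half-turn exchanging the ends
preserves the lattice.

Unroll $\gamma'$ into the plane, starting from this layout. It ends at
$N+\delta_e-s$, or at $N+\overline{\delta_e}-s$ in the mirrored case, where
$s\in\{0,1\}$. It stays within distance $O(D)$ of $e'$, so $q'$ is the other end
of $e'$. Near $q'$ the surface is a cone, and unrolling preserves the distance
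to its apex. Hence $\delta_e$, or $\overline{\delta_e}$ in the mirrored case, is
within $13$ of $\delta_{e'}$.

By Lemma~\ref{lem:delta}, $e'=e$ and the turns are not mirrored. The two
conclusions correspond to the two ends of $e$.
\qed\end{proof}

\section{Local Search: Why it does not get stuck}\label{sec:search}

We now prove Theorem~\ref{thm:main} for the graphs $H$ of
Section~\ref{sec:constr}. The algorithm is ordinary constraint
propagation~\cite{Mac} with the constant radius $R=20N$.

Reject the input $G$ unless it is cubic. An {\em arc} is an edge with a
direction. For each arc $xy$ of $G$, keep a list $L(xy)$ of arcs of $H$,
initially containing all of them. The list $L(yx)$ always consists of the
reversals of the arcs in $L(xy)$.

A {\em local solution at $z$} is a locally injective homomorphism into $H$ from
the subgraph of $G$ induced by the vertices within distance $R$ of $z$, which
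sends every arc into its list. Apply the following rule as long as possible:
\begin{quote}
If a member of $L(xy)$ is not the image of $xy$ under any local solution at $x$,
delete it.
\end{quote}
Accept if every list ends up with exactly one member, and reject otherwise.

Each test takes constant time. There are $O(|V(G)|)$ deletions, and each affects
only a bounded number of tests, so the running time is linear. If the algorithm
accepts, the local solutions show that the lists define a covering projection.
Conversely, the values of a covering projection are never deleted. So
Theorem~\ref{thm:main} follows from the next statement.

\begin{theorem}\label{thm:settled}
If $G$ is planar and $\varphi:G\to H$ is a covering projection, then every final
list has exactly one member.
\end{theorem}

Call an edge {\em settled} if its final lists are singletons. Local solutions
agree with $\varphi$ on settled edges. Suppose that some edge is unsettled, and
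let $W$ be a component of the graph formed by the unsettled edges, drawn in the
plane. We shall contradict Euler's formula for $W$. By the choice of $R$, each
local solution used below is defined on all vertices under discussion and on
their neighbors.

\subsubsection*{Hinges.}
If two edges at a vertex are settled, then so is the third. Thus every vertex of
$W$ has degree $2$ or $3$ in $W$. Call those of degree $2$ {\em hinges}. A hinge
$x$ has a settled edge, so local solutions send it to $\varphi(x)$. Some local
solution at $x$ exchanges the $\varphi$-images of its two unsettled edges. Let
$F(x)$ be the face of $H$ containing these two images.

\begin{lemma}\label{lem:hinge}
Let $Q$ be a reduced walk in $W$ of length $1\le d\le4$ from a hinge $x$ to a
hinge. Then $d\ge3$, the face $F(x)$ is a hexagon, and $\varphi$ maps the first
three edges of $Q$ into $F(x)$.
\end{lemma}

\begin{proof}
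Take a local solution $\psi$ exchanging the two images at $x$. The reduced walks
$\varphi(Q)$ and $\psi(Q)$ have the same ends and different first edges. Let
$d'\ge1$ be the first step at which they are at the same vertex. Their first
$d'$ steps form a reduced closed walk of length $2d'\le8$. By
Lemma~\ref{lem:short}, it bounds a hexagon, which must be $F(x)$.
\qed\end{proof}

Facial walks of $W$ are reduced. By Lemma~\ref{lem:short}, each face of $W$ is
of one of two kinds. A {\em short} face is bounded by a cycle of length $5$ or
$6$, which $\varphi$ maps isomorphically onto a face of $H$. A {\em long} face
has length at least $9$.

Hinges are not adjacent, so $W$ is not a cycle. Consequently, {\em two short
faces sharing an edge have different images}: otherwise, by local injectivity,
they would be bounded by the same cycle. In particular, a hinge lies on at most
one short face.

Call a hinge {\em heavy} if it lies on a short face, and {\em light} otherwise.
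Heavy hinges have weight $2$ and light ones weight $1$. For a long face $f$, let
$\ell(f)$ be its length, and let $h(f)$ be the total weight of the hinges along
its facial walk, counted with multiplicity.

\begin{lemma}\label{lem:h}
Let $f$ be a long face.
\begin{itemize}
\item[a)] Consecutive hinges along $f$ are at least $3$ steps apart, and at
least $5$ steps apart if one of them is heavy. Hence $h(f)\le\frac25\ell(f)$.
\item[b)] If $\ell(f)=9$, then $h(f)\le2$.
\item[c)] If $\ell(f)=10$ and $h(f)=4$, then $f$ has exactly two hinges $x,y$.
They are heavy and opposite on $f$, and their settled edges both map to the edge
$\varphi(x)\varphi(y)$.
\end{itemize}
\end{lemma}

\begin{proof}
a) The bound $3$ is in Lemma~\ref{lem:hinge}. Let $x$ be a heavy hinge with
short face $C$, so that $\varphi(C)=F(x)$. The neighbors of $x$ in $W$ have
degree $3$. So, in either direction from $x$, the walk of $f$ leaves $C$ after
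one edge, and its image leaves $F(x)$. By Lemma~\ref{lem:hinge}, the next hinge
is at least $5$ steps away. Now assign to each hinge half of each adjacent gap.
Weight $1$ receives length at least $3$, and weight $2$ receives length at
least~$5$.

b) By a), the only other possibility is three light hinges, $3$ steps apart. By
Lemma~\ref{lem:hinge}, the image of each gap lies on the hexagons $F(x)$ of both
its ends. These hexagons therefore coincide. So the image of $f$ runs around one
hexagon and closes after $9$ steps, which is impossible.

c) By a), there are two heavy hinges $x,y$, five steps apart. The image of $f$
leaves $F(x)$ one edge after $\varphi(x)$ in both directions, and likewise at
$y$. So it is not a doubled pentagon. By Lemma~\ref{lem:short}, it bounds two
adjacent hexagons. Only the ends of their common edge have the stated property,
so these ends are $\varphi(x)$ and $\varphi(y)$. The common edge is not on the
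image of $f$, so it is the image of both settled edges.
\qed\end{proof}

In every face as in c), draw a new edge $xy$, splitting it into two faces of
length $6$. Call the resulting plane graph $W'$. The new edge takes over the
role of the settled edges at $x$ and $y$. So $\varphi$ and the local solutions
remain locally injective homomorphisms on $W'$. Two short faces sharing an edge
still have different images under each of these maps.

From now on we work in $W'$, where $x$ and $y$ no longer count as hinges. The
remaining long faces and their hinge weights are unchanged. In particular,
$h(f)\le3$ whenever $\ell(f)=10$.

\subsubsection*{Strips.}
Let $P$ be a face of $W'$ of length $5$, and let $p=\varphi(P)$. For each of the
five corridors $p=F_0,F_1,\dots,F_n=q$, we build a {\em strip} of short faces
$D_0=P,D_1,\dots$ with $\varphi(D_j)=F_j$.

Given $D_j$ with $j<n$, let $g$ be its edge over the gate between $F_j$ and
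$F_{j+1}$. If the other face at $g$ is short, its image is $F_{j+1}$, and we
call it $D_{j+1}$. If that face is long, we stop and say that $P$ {\em claims}
$g$. The strip is {\em complete} if it reaches $D_n$.

An edge $g$ is claimed at most once. Indeed, $\varphi(g)$ determines the
corridor, the short face at $g$ determines the direction, and the strip can then
be retraced uniquely.

\begin{lemma}\label{lem:strip}
a) At most one of the five strips of $P$ is complete.\\
b) Let $f$ be a long face with a hinge and with $\ell(f)\le17$. If $P$ claims an
edge $g$ of $f$ and $\varphi(g)$ lies on a pentagon, then $g$ lies on $P$.
\end{lemma}

\begin{proof}
The edges of $P$ are unsettled, since the new edges lie only on faces of length
$6$. So some local solution $\psi$ at a vertex of $P$ differs from $\varphi$
on~$P$.

Consider a strip towards $q$ that ends at $D_{n-1}$ or $D_n$. Its images under
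$\varphi$ and $\psi$ are walks $\gamma$ and $\gamma'$ in $T$. Consecutive faces
of the strip lie on opposite sides of their common edge, and so do their images.
Hence each of the two maps preserves the orientation of all faces of the strip,
or reverses all of them. It follows that $\gamma'$ has the same turns as
$\gamma$ if the two maps behave alike in this respect, and the mirrored turns
otherwise.

Suppose that $\gamma'=\gamma$. As $\gamma$ has a bend, the two maps behave
alike. They also send $P$ to the same face, and the edge between $D_0$ and $D_1$
to the same gate. So they agree on $P$, a contradiction. Thus
$\gamma'\ne\gamma$, and Lemma~\ref{lem:corr} gives:
\begin{quote}
$(*)$ If $\gamma'$ ends within distance $12$ of a pole, then that pole is $p$,
and $\psi(P)=q$.
\end{quote}

a) For a complete strip, $\gamma'$ ends at a pole, so $\psi(P)=q$. The five
corridors at $p$ have different ends $q$.

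b) Suppose that $g$ is not on $P$. Then $\varphi(g)$ is the last gate of the
corridor, and the strip ends at $D_{n-1}$. A hinge $x$ of $f$ is at most $8$
edges from an end of $g$, and $\psi(x)=\varphi(x)$. So both $q$ and the center
of $\psi(D_{n-1})$ are within distance $9/\sqrt3<6$ of $\varphi(x)$. Thus
$\gamma'$ ends within distance $12$ of $q\ne p$, contrary to~$(*)$.
\qed\end{proof}

Let $c(f)$ be the number of claimed edges on a long face $f$.

\begin{lemma}\label{lem:c}
Let $f$ be a long face with a hinge. If $\ell(f)\le17$, then
$c(f)\le\ell(f)/2$. If $\ell(f)\le11$, then $c(f)\le4$.
\end{lemma}

\begin{proof}
Let $g$ be a claimed edge of $f$ whose image is on a pentagon. By
Lemma~\ref{lem:strip}\,b), it lies on a face $P$ of length $5$. Suppose that a
neighboring edge $g'$ along $f$ maps to the same pentagon. Then $g'$ lies on $P$
by local injectivity. So $g'$ is claimed too, and the common vertex of $g$ and
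$g'$ is a heavy hinge.

Together with Lemma~\ref{lem:gates} and the fact that hinges are not adjacent,
this describes the maximal runs of claimed edges along $f$:
\begin{itemize}
\item Each run has one edge, or has two edges meeting at a heavy hinge and
mapped to a pentagon.
\item Consecutive runs are separated by at least two edges. The only exception
is a gap of one edge between two single edges mapped to the gates at a bend.
\end{itemize}
Hence $c(f)\le\ell(f)/2$.

Now let $\ell(f)\le11$. If the exception occurs, the image of $f$ is far from
all pentagons. It is then a cycle, since otherwise it would have length at least
$12$. Bends are more than $10$ apart, so the exception occurs only once, and all
runs are single edges. Thus $3c(f)-1\le11$, as required.

Otherwise, let there be $r$ runs, $s$ of them with two edges. Then $c(f)=r+s$
and $3r+s\le11$. So $c(f)\ge5$ is possible only if $r=3$, $s=2$ and every gap
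has exactly two edges. But then two heavy hinges are $4$ steps apart along $f$,
contrary to Lemma~\ref{lem:h}\,a).
\qed\end{proof}

\subsubsection*{Discharging.}
Give each vertex $v$ of $W'$ the charge $6-2\deg(v)$, and each face $f$ the
charge $6-\ell(f)$, where $\ell(f)$ is its length. By Euler's formula, the total
is $12$. Only the hinges, with charge $2$, and the faces of length $5$, with
charge $1$, are positive. We move charge by two rules.
\begin{itemize}
\item A heavy hinge sends $2$ to its long face. A light hinge sends $1$ to the
face on each of its two sides.
\item A face of length $5$ sends $\frac14$ to the long face at each edge it
claims.
\end{itemize}
Every vertex ends with charge $0$. By Lemma~\ref{lem:strip}\,a), each face of
length $5$ claims at least four edges, so no short face ends with positive
charge.

A long face of length $\ell$ receives $h+c/4$, and we check that this is at most
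$\ell-6$. If the face has no hinge, then $h+c/4\le\ell/4\le\ell-6$. For faces
with a hinge, Lemmas~\ref{lem:h} and~\ref{lem:c} and the construction of $W'$
give the following bounds.
$$
\begin{array}{c|cccccc}
\ell & ~9~ & ~10~ & ~11~ & ~12~ & ~13,\dots,17~ & ~\ge18~\\ \hline
h\le & 2 & 3 & 4 & 4 & 2\ell/5 & 2\ell/5\\
c\le & 4 & 4 & 4 & 6 & \ell/2 & \ell\\
h+c/4\le~ & 3 & 4 & 5 & 11/2 & 21\ell/40 & 13\ell/20
\end{array}
$$
In each column the last entry is at most $\ell-6$. So the total charge is
nonpositive, a contradiction. This proves Theorem~\ref{thm:settled}. Since $N$
can be chosen in infinitely many ways, Theorem~\ref{thm:main} follows.\qed

\section{Conclusion and Further Questions}

The existence of a planar cover is not what decides whether covering stays hard
in the plane. One must also ask whether planar inputs leave any freedom in the
projection. We do not obtain a classification of $\PCov(H)$, and we suggest the
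following problems.
\begin{itemize}
\item Our cubic targets are very large, and they have no nontrivial
automorphism. The hard targets $K_4$, $K_5$ and $K_6$ are as symmetric as
possible. Is $\PCov(H)$ NP-complete for every vertex-transitive planar graph $H$
of degree at least $3$?
\item What is the smallest counterexample to Question~\ref{q:krat}?
By~\cite{BJKTV}, the only candidate on at most five vertices is $W_4$.
\item Deciding whether a graph is an emulator of $H$, that is, has a locally
surjective homomorphism onto $H$, is NP-complete for every connected $H$ on at
least three vertices~\cite{FP}. Does this problem become polynomial for planar
inputs and our fullerenes? Our proof does not carry over, because in an emulator
a vertex may have just one unsettled edge.
\item Theorem~\ref{thm:sp} applies to every proper minor-closed class of inputs.
Can its targets always be chosen cubic?
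\end{itemize}

\end{document}
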